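\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{Fundamental Groups of Genus $2$ Lefschetz Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finitely presented group is the fundamental group of a Lefschetz fibration over the sphere, but few groups are known to occur when the fiber has genus $2$.
It has been conjectured that the fundamental group of a non-trivial genus $2$ Lefschetz fibration is always generated by two elements.
We disprove this.
For every cyclic group $C$, finite or infinite, we give a positive factorization of type $(8,6)$ whose total space is minimal and has fundamental group $C\oplus\Z_2\oplus\Z_2$.
We also show that a genus $2$ Lefschetz fibration with $H_1(X;\Z_2)\cong\Z_2^3$ has $\chi_h$ odd and $c_1^2\ge 5\chi_h-3$, and we attain this bound for every positive odd $\chi_h$.
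Finally we restrict the first homology when $b_1>0$ and show that every finite $2$-group quotient of the fundamental group is abelian.
\end{abstract}

\section{Introduction}
A basic question about Lefschetz fibrations is how far the genus of the fiber constrains the topology of the total space.
If the genus is allowed to grow, then every finitely presented group appears as a fundamental group \cite{abkp}, and Korkmaz introduced the least genus needed as an invariant of the group \cite{korkmaz}.
A non-trivial genus $1$ fibration over the sphere is simply connected, so the first open case is genus $2$.
Here Matsumoto's fibration has fundamental group $\Z^2$ \cite{matsumoto}, and twisted fiber sums realize the other abelian groups on two generators \cite{os,korkmaz}.
One non-separating vanishing cycle already cuts the surface group down to three generators.
It has been conjectured that two always suffice, and in fact that the groups just listed are the only ones.
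Both statements are recorded by Knavel, who proved that $b_1\le 2$ in support of them \cite{knavel}.

We show that both statements are false, and we find the lower edge of the region in the geography plane where a third generator can appear at the prime $2$.
Throughout, Lefschetz fibrations are over $S^2$, are relatively minimal, and have at least one singular fiber.
We write $\Z_k=\Z/k\Z$, so that $\Z_0=\Z$.

\begin{thm}\label{thm:main}
For every $k\ge0$ and every odd $x\ge1$, there is a minimal genus $2$ Lefschetz fibration $(X,f)$ with a section such that
\[\pi_1(X)\cong\Z_k\oplus\Z_2\oplus\Z_2,\qquad \chi_h(X)=x,\qquad c_1^2(X)=5x-3.\]
When $k$ is even, this group cannot be generated by two elements.
Conversely, if a genus $2$ Lefschetz fibration has $H_1(X;\Z_2)\cong\Z_2^3$, then $\chi_h(X)$ is odd and $c_1^2(X)\ge5\chi_h(X)-3$.
\end{thm}

The construction follows the method Nakamura used to study the geography of simply connected genus $2$ fibrations \cite{nakamura}.
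One twists a fiber sum so that the four boundary curves of a lantern appear, partly in one summand and partly in the other, and then applies a lantern substitution.
Nakamura uses this to raise $c_1^2$ while keeping minimality.
We use it to enlarge the fundamental group, by making the lanterns absorb every vanishing cycle in two of the three mod $2$ classes that are present.
The closest earlier construction is due to Akhmedov and Monden, who applied one lantern substitution to twisted sums of two Matsumoto fibrations and obtained cyclic groups \cite{am}.
The case $k=2$, $x=1$ has the invariants of a classical Campedelli surface, which we discuss in Remark~\ref{rem:campedelli}.

We first construct the examples with $x=1$.
Then we prove the converse by counting weighted crossings in the braid monodromy, and we obtain the remaining examples by fiber sums.
We end with two restrictions on the group itself.
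Whether the fundamental group must always be abelian is not settled here.

\section{Background and Prior Results}
\subsection{Lefschetz Fibrations and Positive Factorizations}
We refer to \cite{gs,fm} for the standard material.
Let $\Sigma$ be the closed surface of genus $2$ and let $\Gamma_2$ be its mapping class group, with products composed as functions.
We use the same letter for a curve and for the positive Dehn twist along it, and a bar denotes an inverse.
If $\phi\in\Gamma_2$, then ${}_\phi c=\phi c\bar\phi$ is the twist along $\phi(c)$, and ${}_\phi W$ is the result of applying $\phi$ to each letter of a word $W$.

A positive factorization is a word in positive Dehn twists whose product is the identity.
Up to Hurwitz moves and global conjugation, these correspond to Lefschetz fibrations, and the curves of the word are the vanishing cycles.
A word has type $(n,s)$ if it has $n$ non-separating and $s$ separating letters.
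For a positive factorization we have $n>0$ by a theorem of Smith \cite[Appendix]{abkp}.
Matsumoto's signature formula \cite{matsumoto} gives the following.

\begin{prop}\label{prop:inv}
For a genus $2$ Lefschetz fibration of type $(n,s)$, the number $m=\frac1{10}(n+2s)$ is an integer, and
\[\chi_h=m-1,\qquad c_1^2=2m+s-8.\]
\end{prop}

If $F$ is a regular fiber, then $\pi_1(X\setminus F)$ is the quotient of $\pi_1(\Sigma)$ by the normal closure of the vanishing cycles.
The group $\pi_1(X)$ is obtained from it by killing a meridian of $F$.
The two groups agree when there is a section, but sections do not always exist \cite{bh}.
In genus $2$ this makes no difference to homology.
Indeed, the order of the meridian in $H_1(X\setminus F)$ is the divisibility $d$ of $[F]$ modulo torsion.
If $[F]=d\xi$ and $K$ is the canonical class, then $d\,K\cdot\xi=2$ and $K\cdot\xi\equiv\xi^2=0 \pmod 2$, so $d=1$.
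Thus $H_1(X)$ is always the quotient of $H_1(\Sigma)$ by the span of the vanishing cycles.

\subsection{Surgery on Lefschetz fibrations}
Concatenating two positive factorizations corresponds to a fiber sum.
The same is true of inserting one into the other, since a letter is unchanged when it is Hurwitz moved through a subword whose product is the identity.

If $a$ and $b$ are disjoint, non-isotopic, non-separating curves, then cutting $\Sigma$ along them leaves a sphere with four holes.
For any two curves $u,v$ in this sphere with geometric intersection number $2$, there is a third curve $z$ for which the lantern relation $a^2b^2=uvz$ holds.
The curves $u,v,z$ divide the four holes into pairs in the three possible ways.
So one of them is separating in $\Sigma$, and the other two have homology classes $[a]+[b]$ and $[a]-[b]$ up to sign.
Replacing $a^2b^2$ by $uvz$ is a lantern substitution, and it changes the type from $(n,s)$ to $(n-2,s+1)$.

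\begin{prop}\label{prop:min}
A fiber sum of two genus $2$ Lefschetz fibrations is minimal \cite{usher,baykur}.
A lantern substitution corresponds to the rational blow down of a symplectic $(-4)$-sphere \cite{eg,gm}.
Such a rational blow down of a minimal symplectic $4$-manifold is minimal \cite{dorfmeister}.
\end{prop}

\subsection{Branch Points and Matsumoto's Fibration}\label{sec:branch}
Present $\Sigma$ as the double cover of a sphere branched at six points $p_1,\dots,p_6$, placed in order on the equator.
The covering involution $\iota$ is central in $\Gamma_2$.
Let $c_i$ be the curve lying over the arc from $p_i$ to $p_{i+1}$, with indices taken mod $6$, and let $t_i$ be its twist.
Let $\sigma$ be the separating curve that bounds a neighborhood of $c_1\cup c_2$.
It is disjoint from $c_1,c_2,c_4,c_5$ and meets each of $c_3$ and $c_6$ twice.

Write $e_i=[c_i]$.
We choose the orientations and the sign of the intersection form so that $\langle e_i,e_{i+1}\rangle=1$ and the twist along $c$ acts by $y\mapsto y+\langle [c],y\rangle[c]$.
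Then $e_1,e_2,e_3,e_4$ is a basis of $H_1(\Sigma)$, and
\[e_1+e_3+e_5=0,\qquad e_2+e_4+e_6=0.\]

By the theorem of Birman and Hilden \cite{birmanhilden}, $\Gamma_2$ is the group of diffeomorphisms commuting with $\iota$, up to isotopy through such diffeomorphisms.
It therefore maps onto the mapping class group $\Gamma_{0,6}$ of the sphere with six marked points.
A non-separating twist maps to the half twist along an arc joining two branch points.
A separating twist maps to the square of the twist along a circle that divides the branch points into two triples.

Taking the endpoints of arcs identifies the $15$ non-zero classes in $H_1(\Sigma;\Z_2)$ with the $15$ pairs of branch points.
Two distinct classes have intersection number $1$ exactly when the pairs share a point.
The non-zero classes on one side of a separating curve are the three pairs in the corresponding triple.
If some $p_i$ is an endpoint of none of the arcs in a positive factorization, then the relation still holds with the point over $p_i$ marked, and so the fibration has a section.

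We need Matsumoto's relation \cite{matsumoto} in terms of the $t_i$, so we rederive it.
Let $g=t_1t_5$ and $h=t_2t_4$.
The half twist on six strands gives the element
\[\Delta=t_3\,(t_2t_3t_4t_3t_2)\,(t_1t_2t_3t_4t_5t_4t_3t_2t_1)=t_3\,(ht_3h)\,(ght_3hg),\]
where the second equality uses only braid relations.
We have $\Delta t_i\bar\Delta=t_{6-i}$ for $1\le i\le5$, and $\Delta^2=(t_1t_2t_3t_4t_5)^6=1$.
Moving the letters $g$ and $h$ to the right gives
\[\Delta=c_3\cdot{}_hc_3\cdot D\cdot h^2gh^2g,\qquad D=h^2gh(c_3).\]
The last factor equals $(t_1t_2)^3(t_4t_5)^3$.
By the $2$-chain relation, $(t_1t_2)^6=(t_4t_5)^6=\sigma$.
Hence $(t_1t_2)^3(t_4t_5)^{-3}$ is an involution that acts by $-1$ on homology, so it is $\iota$.
Thus $h^2gh^2g=\iota\sigma$.
In homology, $h(e_3)=e_3+e_2-e_4$.
Applying $g$ adds $e_1+e_5=-e_3$, and the resulting class is fixed by $h$.
We have shown the following.

\begin{prop}[Matsumoto]\label{prop:mats}
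The element $\tau=c_3\cdot{}_hc_3\cdot D\cdot\sigma=\Delta\iota$ satisfies $\tau^2=1$ and commutes with $t_3$.
The curve $D$ has homology class $e_2-e_4$.
\end{prop}

\section{Positive Factorizations of Type $(8,6)$}\label{sec:86}
We will twist two copies of Matsumoto's relation so that their fiber sum contains two lanterns.
Define four curves by
\begin{align*}
A&=\bar t_4(c_3)=t_3(c_4), & B&=t_2(c_3)=\bar t_3(c_2),\\
A'&=\bar t_2(c_3)=t_3(c_2), & B'&=t_4(c_3)=\bar t_3(c_4).
\end{align*}
In each case the second description follows from the braid relation.
Since $c_2$ and $c_4$ are disjoint, $A$ is disjoint from $A'$ and $B$ is disjoint from $B'$.
Also set $E=\bar t_4(D)$ and $E'=\bar t_2(D)$.

Conjugate Proposition~\ref{prop:mats} by $\bar t_4$, which fixes $\sigma$.
We see that $ABE\sigma$ squares to the identity and commutes with $A$.
Therefore
\[1=A\,(ABE\sigma)\,BE\sigma=A^2B^2\cdot{}_{\bar B}(E\sigma)\cdot E\sigma.\]
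After a cyclic permutation this becomes
\begin{equation}\label{eq:first}
B^2RA^2=1,\qquad R={}_{\bar B}(E\sigma)\cdot E\sigma.
\end{equation}
Using $\bar t_2$ in place of $\bar t_4$ gives $A'^2B'^2\cdot{}_{\bar B'}(E'\sigma)\cdot E'\sigma=1$.
We conjugate this equation by $B'^2$ to get
\begin{equation}\label{eq:second}
B'^2A'^2R'=1,\qquad R'={}_{B'}(E'\sigma)\cdot{}_{B'^2}(E'\sigma).
\end{equation}
Both \eqref{eq:first} and \eqref{eq:second} are positive factorizations of type $(6,2)$.

Fix $k\ge0$ and let $\phi=t_1^k$.
The curves $A$ and $B'$ lie in a neighborhood of $c_3\cup c_4$, which misses $c_1$, so $\phi$ fixes both of them.
Twist \eqref{eq:first} by $\phi$ and insert it into \eqref{eq:second} directly after $B'^2$.
This gives a fiber sum of type $(12,4)$:
\[V_k=B'^2\cdot{}_\phi(B^2RA^2)\cdot A'^2R'={}_\phi(B'^2B^2\,R)\cdot A^2A'^2\,R'.\]

The curves $c_6$ and $\sigma$ miss $c_2\cup c_4$ and meet each other twice.
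So there is a lantern relation
\[t_2^2t_4^2=c_6\,\sigma\,H,\]
in which $H$ has homology class $\pm(e_2-e_4)$.
Conjugating it by $\bar t_3$ and by $t_3$ gives lantern relations for $B'^2B^2$ and for $A^2A'^2$.
We substitute both into $V_k$.
Since $t_3$ fixes $c_6$, the result is
\[W_k={}_\phi U\cdot U',\qquad
U=c_6\cdot{}_{\bar t_3}\sigma\cdot{}_{\bar t_3}H\cdot R,\qquad
U'=c_6\cdot{}_{t_3}\sigma\cdot{}_{t_3}H\cdot R'.\]
The words $U$ and $U'$ each have type $(4,3)$, so $W_k$ is a positive factorization of type $(8,6)$.
Let $X_k$ be its total space.
It comes from a fiber sum by two lantern substitutions, so it is minimal by Proposition~\ref{prop:min}.

We next compute the first homology.
Put $v=e_2-e_4$.
Up to sign, the curves $E$, $E'$ and $H$ all have class $v$, while $[B]=e_2+e_3$ and $[B']=e_4-e_3$.
We have $\langle e_3,v\rangle=\langle[B],v\rangle=-2$ and $\langle[B'],v\rangle=2$.
So the non-separating letters have the following classes, in order and up to sign:
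\begin{align*}
U&:\quad e_2+e_4,\quad v+2e_3,\quad v+2(e_2+e_3),\quad v;\\
U'&:\quad e_2+e_4,\quad v-2e_3,\quad v+2(e_4-e_3),\quad v+4(e_4-e_3).
\end{align*}
Each row spans the lattice $L$ generated by $e_2+e_4$, $2e_2$ and $2e_3$.
The map $\phi$ fixes $e_3$ and $e_4$ and sends $e_2$ to $e_2+ke_1$.
Hence $\phi(L)+L=L+\Z\,ke_1$, and
\[H_1(X_k)=\Z^4/\langle ke_1,\ 2e_2,\ 2e_3,\ e_2+e_4\rangle\cong\Z_k\oplus\Z_2\oplus\Z_2.\]
Modulo $2$, every non-separating letter of $W_k$ has class $e_6$ or $e_6+e_1$.
These are the pairs $\{p_6,p_1\}$ and $\{p_6,p_2\}$.
No arc ends at $p_3$, so the fibration has a section.

It remains to show that $\pi_1(X_k)$ is abelian.
The word $U$ contains the letters $c_6$, $\sigma$ and ${}_{\bar t_3}\sigma$.
Since $\phi$ is a diffeomorphism, it is enough to show that killing these three curves makes $\pi_1(\Sigma)$ abelian.
Take the base point at $c_1\cap c_2$, away from the support of $t_3$, and let $S$ be the two-holed torus obtained by cutting along $c_6$.
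The curve $c_1$ crosses $c_6$ once, so $\pi_1(\Sigma)$ is generated by $\pi_1(S)$ and $c_1$.
Killing $c_6$ caps off both holes of $S$.
The image of $\pi_1(S)$ is then abelian, and it is generated by $c_2$ and $\bar t_3(c_2)$ because these have algebraic intersection number $\pm1$.
The curve $\sigma$ represents the commutator $[c_1,c_2]$.
Since $t_3$ fixes $c_1$, the curve $\bar t_3(\sigma)$ represents $[c_1,\bar t_3(c_2)]$.
So $c_1$ commutes with the other two generators, and the quotient is abelian.
This proves the following.

\begin{thm}\label{thm:86}
For every $k\ge0$, the positive factorization $W_k$ of type $(8,6)$ describes a minimal genus $2$ Lefschetz fibration with a section and with fundamental group $\Z_k\oplus\Z_2\oplus\Z_2$.
\end{thm}

For even $k$ this group maps onto $\Z_2^3$, so the two generator conjecture fails.
The largest number of generators needed in genus $2$ is therefore exactly three.

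\begin{remark}
For even $k$, the twelve non-separating letters of $V_k$ fall into three mod $2$ classes with four letters each, and $H_1$ of its total space is $\Z_k\oplus\Z_2$.
The two lanterns use up all the letters in two of these classes, and the non-separating letters they return lie in the third.
This produces the extra $\Z_2$.
One lantern would not be enough.
In the inductive construction of \cite{nakamura}, each new summand supports one new lantern.
Here the same two summands have to meet in a lantern twice, which is what the choice of $\bar t_4$ and $\bar t_2$ arranges.
The further twist by $t_1^k$ is the device of \cite{os} for varying a cyclic factor.
\end{remark}

\begin{remark}\label{rem:campedelli}
Each $X_k$ has $(\chi_h,c_1^2)=(1,2)$, as a numerical Campedelli surface does.
The group $\Z_2^3$ is a classical fundamental group for such surfaces (see \cite{mpr}), and genus $2$ pencils on surfaces with $p_g=0$ were studied by Xiao \cite{xiao}.
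An example with this one group may well be implicit in that literature, and we claim no priority for it.
The other three generator examples in Theorem~\ref{thm:86} are not holomorphic.
For $k=0$ the first Betti number is odd.
For $k\ge3$ the group has order $4k>9$, whereas Reid showed that the algebraic fundamental group of a numerical Campedelli surface has order at most $9$ (see \cite{mpr}).
\end{remark}

\section{Geography and Fundamental Group Findings}
\subsection{Restriction on the Geography}
We start with an identity that holds for any genus $2$ positive factorization.
Choose integer weights $w_{ij}=w_{ji}$, one for each pair of distinct branch points, such that $\sum_{j\ne i}w_{ij}=0$ for every $i$.
Consider the braids on six strands whose permutations preserve these weights.
For such a braid $\beta$, let $\Phi(\beta)$ be the signed count of its crossings, where a crossing of the strands starting at $p_i$ and $p_j$ has weight $w_{ij}$.
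Then $\Phi$ is a homomorphism.
On pure braids it equals $2\sum_{i<j}w_{ij}\,\mathrm{lk}_{ij}$, where the $\mathrm{lk}_{ij}$ are the linking numbers.

Let $x_1,\dots,x_5$ be the Artin generators.
The kernel of the map from the braid group to $\Gamma_{0,6}$ is normally generated by the pure braids $x_1\cdots x_5x_5\cdots x_1$ and $(x_1\cdots x_5)^6$.
In any conjugate of the first, one strand links each of the others once and the remaining linking numbers vanish.
In the second, all linking numbers are $1$.
So $\Phi$ vanishes on the kernel, and it descends to the weight preserving subgroup of $\Gamma_{0,6}$.

The square of a half twist joining $p_i$ to $p_j$ lifts to a pure braid whose only non-zero linking number is $\mathrm{lk}_{ij}=1$.
A separating twist is represented by a conjugate of $(x_1x_2)^6$, in which three strands link pairwise twice.
Applying $\Phi$ to a positive factorization now gives the following.

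\begin{prop}\label{prop:weights}
Suppose the weights are invariant under the transposition of each non-separating letter of a positive factorization.
Then
\[\sum_{\text{non-separating}}w_{ij}\;+\;4\sum_{\text{separating}}(w_{ij}+w_{il}+w_{jl})=0,\]
where $\{p_i,p_j\}$ is the pair of a non-separating letter and $\{p_i,p_j,p_l\}$ is either triple of a separating letter.
\end{prop}

Now let $(X,f)$ have type $(n,s)$ and suppose that $H_1(X;\Z_2)\cong\Z_2^3$.
Then all non-separating vanishing cycles have the same mod $2$ class, so all of their arcs join the same two branch points $p$ and $p'$.
Let $s_1$ be the number of separating cycles whose circle separates $p$ from $p'$, and let $s_0=s-s_1$.
Give weight $12$ to the pair $\{p,p'\}$, weight $-3$ to each pair containing exactly one of $p$ and $p'$, and weight $2$ to the other pairs.
These weights satisfy our hypotheses.
The triples counted by $s_0$ have total weight $6$, and those counted by $s_1$ have total weight $-4$.
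Proposition~\ref{prop:weights} gives
\[12n+24s_0-16s_1=0.\]
Adding $40s_1$ to both sides gives $12(n+2s)=40s_1$, that is, $s_1=3m$.
By Proposition~\ref{prop:inv},
\[c_1^2=2m+s-8\ge5m-8=5\chi_h-3.\]

To find the parity of $m$, we forget the points $p$ and $p'$.
This sends the factorization to the pure mapping class group of a sphere with four marked points,
\[G=\langle\alpha,\beta,\gamma\mid\alpha\beta\gamma=1\rangle,\]
in which every non-trivial Dehn twist is conjugate to $\alpha$, $\beta$ or $\gamma$.
The non-separating letters and the letters counted by $s_0$ become trivial.
We are left with $s_1$ conjugates of $\alpha^2$, $\beta^2$ and $\gamma^2$ whose product is the identity.

Regard $G$ as the fundamental group of a sphere with three punctures.
Its $\Z_2\oplus\Z_2$ cover is a sphere with six punctures, and each of our $s_1$ factors lifts to a positively oriented loop around one of them.
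The only relation in homology among these six loops is that their sum vanishes.
So each puncture occurs equally often, and $6$ divides $s_1=3m$.
Hence $m$ is even and $\chi_h=m-1$ is odd.

\begin{thm}\label{thm:bound}
If a genus $2$ Lefschetz fibration has $H_1(X;\Z_2)\cong\Z_2^3$, then $\chi_h$ is odd and $c_1^2\ge5\chi_h-3$.
\end{thm}

\subsection{On the BK-line}
The line $c_1^2=5\chi_h-3$ is called the BK-line in \cite{nakamura}, because it contains the fiber sums of the $(4,3)$ fibration of Baykur and Korkmaz \cite{bk}.
Theorem~\ref{thm:bound} says that $H_1(X;\Z_2)$ has rank at most two strictly below this line, and also at the points of the line where $\chi_h$ is even.

Fiber sums give all the other points of the line.
For $r\ge1$, the positive factorization $(W_k)^r$ has type $(8r,6r)$, so $(\chi_h,c_1^2)=(2r-1,10r-8)$.
It has the same vanishing cycles as $W_k$.
So it has a section by Section~\ref{sec:branch}, and it has the same fundamental group as $X_k$.
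It is minimal by Theorem~\ref{thm:86} when $r=1$ and by Proposition~\ref{prop:min} when $r>1$.

\begin{thm}\label{thm:line}
For every $k\ge0$ and every odd $x\ge1$, there is a minimal genus $2$ Lefschetz fibration with a section, with fundamental group $\Z_k\oplus\Z_2\oplus\Z_2$, and with $(\chi_h,c_1^2)=(x,5x-3)$.
\end{thm}

Theorems~\ref{thm:bound} and~\ref{thm:line} together prove Theorem~\ref{thm:main}.

\subsection{Restrictions on the Group}
It is natural to ask if $\Z\oplus\Z_2\oplus\Z_2$ can be replaced by $\Z\oplus\Z\oplus\Z_2$, or by $\Z\oplus\Z_q\oplus\Z_q$ with $q>2$.
We rule this out by reducing to genus $1$.

Suppose that $u_1^{m_1}\cdots u_N^{m_N}=1$ in $SL_2(\Z)$, where $N\ge1$, the $u_i$ are Dehn twists on the torus, and the $m_i$ are positive.
By Moishezon's classification \cite{moishezon}, $\sum m_i=12d$ for some $d$, and the total space is the elliptic surface $E(d)$.
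This is simply connected and has a section, so the curves $u_i$ span $H_1(T^2)$.
The blocks $u_i^{m_i}$ give disjoint chains of $m_i-1$ spheres of square $-2$.
Hence $12d-N\le b^-(E(d))=10d-1$, and so
\begin{equation}\label{eq:szpiro}
\sum m_i<6N.
\end{equation}
This is the symplectic Szpiro inequality of \cite{abkp}.

Let $(X,f)$ be a genus $2$ Lefschetz fibration with $b_1>0$, and suppose that $H_1(X)$ needs three generators.
Let $v_1,\dots,v_n$ be the classes of the non-separating vanishing cycles, which are primitive, and let $M$ be their span.
For some prime $q$, the image of $M$ in $H_1(\Sigma;\Z_q)$ is a line $\ell$.
Since $b_1>0$, we can choose a primitive class $z$ orthogonal to $M$.
The monodromy acts on the unimodular lattice $\Lambda=z^\perp/\Z z$ of rank two.
If every $v_i$ were $\pm z$, the total monodromy would act on homology as the $n$th power of a non-trivial transvection, which is impossible.
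So some of the $v_i$ have non-zero image in $\Lambda$.
Write these images as $k_iu_i$ with $u_i$ primitive.
The action on $\Lambda$ is then a genus $1$ relation $\prod u_i^{k_i^2}=1$, and so the $u_i$ span $\Lambda$.

If $z$ did not span $\ell$, then every $k_iu_i$ would be non-zero mod $q$ and would lie in the image of $\ell$.
The $u_i$ could then not span $\Lambda$.
So $z$ spans $\ell$.
This holds for every choice of $z$, which forces $b_1=1$, since otherwise there would be two choices that are independent mod $q$.
It also shows that $q$ divides every $k_i$.

Let $\Lambda_0\subset q\Lambda$ be the span of the $k_iu_i$, and let $e$ be its index in $\Lambda$.
Dividing the intersection form by $e$ makes $\Lambda_0$ unimodular.
The action on $\Lambda_0$ is another genus $1$ relation, and all of its exponents are positive multiples of $e$.
So $e\le5$ by \eqref{eq:szpiro}.
Since $q^2$ divides $e$, we get $q=2$ and $\Lambda_0=2\Lambda$.

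Now $H_1(X)\cong\Z\oplus T$, where $T=z^\perp/M$ is finite, has two generators, and has $T/2T\cong\Z_2^2$.
The quotient $T/\langle z\rangle=\Lambda/\Lambda_0$ has exponent $2$.
So $2T$ lies in $\langle z\rangle$ and is cyclic, and therefore $T\cong\Z_2\oplus\Z_{2j}$ for some $j\ge 1$.
This refines the bound $b_1\le2$ of \cite{knavel}.

\begin{thm}\label{thm:infinite}
If a genus $2$ Lefschetz fibration has $b_1>0$, then $H_1(X)$ is isomorphic to $\Z^2$, to $\Z\oplus\Z_j$, or to $\Z\oplus\Z_2\oplus\Z_{2j}$, for some $j\ge1$.
\end{thm}

One might also hope that further lantern substitutions would produce a non-abelian $2$-group.
Suppose that $\pi_1(X)$ maps onto a non-abelian finite $2$-group $Q$.
After passing to a quotient, we may assume that $[Q,Q]$ has order $2$, and so is central.
Commutators in $Q$ then define a non-zero alternating form $\omega$ on $H_1(\Sigma;\Z_2)$.
Its radical $P$ contains the non-separating vanishing cycles.
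So $P$ is non-zero, and it must have dimension $2$.
Thus $\omega$ vanishes on a plane exactly when that plane meets $P$ non-trivially.

A separating curve is the commutator of a pair of generators on either of its sides.
So $\omega$ vanishes on the homology of one side exactly when it vanishes on the homology of the other, and this happens exactly when the curve is trivial in $Q$.
In particular, $P$ is not the homology of one side of a separating curve.
By Section~\ref{sec:branch}, its non-zero elements must then be three disjoint pairs of branch points.

Give these three pairs weight $4$, and give every other pair weight $-1$.
The arc of each non-separating vanishing cycle joins one of the three pairs, so Proposition~\ref{prop:weights} applies and each such cycle contributes $4$.
Each separating vanishing cycle is trivial in $Q$, so each of its triples contains one of the three pairs, and it contributes $4(4-1-1)=8$.
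A non-empty sum of positive terms cannot vanish, so no such $Q$ exists.

\begin{thm}\label{thm:twogroup}
Every finite $2$-group quotient of the fundamental group of a genus $2$ Lefschetz fibration is abelian.
\end{thm}

\begin{remark}
These results do not classify the fundamental groups of genus $2$ Lefschetz fibrations.
We do not know if $\Z\oplus\Z_2\oplus\Z_{2j}$ occurs for some $j>1$.
Theorem~\ref{thm:infinite} also says nothing when $H_1(X)$ is finite, so for instance we have not excluded $\Z_5^3$.
A corrected form of the conjecture would be that the fundamental group is always a quotient of $\Z^2$ or of $\Z\oplus\Z_2\oplus\Z_2$.
By \cite{matsumoto,os,korkmaz} and Theorem~\ref{thm:86}, all of these quotients occur.
\end{remark}

\begin{thebibliography}{99}
\bibitem{am} A.~Akhmedov and N.~Monden, \emph{Genus 2 Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1,2$}, Kyoto J. Math. 60 (2020), 1419--1451.
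\bibitem{abkp}J.~Amor\'os, F.~Bogomolov, L.~Katzarkov and T.~Pantev, \emph{Symplectic Lefschetz fibrations with arbitrary fundamental groups}, with an appendix by I.~Smith, J. Differential Geom. 54 (2000), 489--545.
\bibitem{baykur} R.~\.I.~Baykur, \emph{Minimality and fiber sum decompositions of Lefschetz fibrations}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{bh} R.~\.I.~Baykur and N.~Hamada, \emph{Sections, pseudosections, and multisections of Lefschetz fibrations}, arXiv:2610.01776.
\bibitem{bk} R.~\.I.~Baykur and M.~Korkmaz, \emph{Small Lefschetz fibrations and exotic 4-manifolds}, Math. Ann. 367 (2017).
\bibitem{birmanhilden} J.~Birman and H.~Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973).
\bibitem{dorfmeister} J.~Dorfmeister, \emph{Minimality of symplectic fiber sums along spheres}, Asian J. Math. 17 (2013).
\bibitem{eg} H.~Endo and Y.~Gurtas, \emph{Lantern relations and rational blowdowns}, Proc. Amer. Math. Soc. 138 (2010).
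\bibitem{fm} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{gm} D.~Gay and T.~Mark, \emph{Convex plumbings and Lefschetz fibrations}, J. Symplectic Geom. 11 (2013).
\bibitem{gs} R.~Gompf and A.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, American Mathematical Society, 1999.
\bibitem{knavel} S.~Knavel, \emph{A note on the topology of Lefschetz fibrations}, arXiv:2510.03173.
\bibitem{korkmaz} M.~Korkmaz, \emph{Lefschetz fibrations and an invariant of finitely presented groups}, Int. Math. Res. Not. (2009), arXiv:math/0703196.
\bibitem{matsumoto} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in Topology and Teichm\"uller Spaces, World Scientific, 1996, 123--148.
\bibitem{mpr} M.~Mendes Lopes, R.~Pardini and M.~Reid, \emph{Campedelli surfaces with fundamental group of order 8}, Geom. Dedicata 139 (2009).
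\bibitem{moishezon} B.~Moishezon, \emph{Complex Surfaces and Connected Sums of Complex Projective Planes}, Lecture Notes in Math. 603, Springer, 1977.
\bibitem{nakamura} K.~Nakamura, \emph{Geography of genus 2 Lefschetz fibrations}, arXiv:1811.03708.
\bibitem{os} B.~Ozbagci and A.~Stipsicz, \emph{Noncomplex smooth 4-manifolds with genus-2 Lefschetz fibrations}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem{usher} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006).
\bibitem{xiao} G.~Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.
\end{thebibliography}

\end{document}
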